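\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dk}{\mathcal{D}^{(k)}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Risk}{\mathcal{R}_{n,m}}
\newcommand{\Lik}{\mathcal{L}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{\bf The sharp number of machines for adaptation with spatially distributed Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximate posterior obtained by cutting the design space of a regression problem into $m$ regions and pasting together local Gaussian process posteriors. For Mat\'ern priors of regularity $\alpha$ with a random length scale we derive the contraction rate $n^{-\beta/(2\beta+d)}+\sqrt{m/n}$ at $\beta$-smooth functions, for every $m\le n$, every dimension $d$ and all $0<\beta\le\alpha$, in regression and classification. No method that pastes together local answers does better. Thus minimax adaptation is possible if and only if $m\lesssim n^{d/(2\beta+d)}$. The previous guarantee required $d=1$ and $m=o(n^{1/(2\alpha+1)}/\log n)$. We truncate the hyper-prior used in earlier work, and show that without truncation a logarithmic factor can be lost. We also determine the exact rate over inhomogeneous Besov classes. At the critical number of machines, which can be learned from the data, it is minimax and polynomially faster than the rate of the non-distributed posterior.
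\end{abstract}

\section{Introduction}
An exact Gaussian process (GP) posterior based on $n$ observations takes of the order $n^3$ operations to compute. Many cheaper substitutes are in use, and their statistical properties are under active study; see \cite{AMS,KSS} for recent work on nearest neighbour and banded approximations. A distributed method divides the observations over $m$ machines, which brings the total cost down to $n^3/m^2$. The basic question is how large $m$ can be without loss of accuracy, in particular if the smoothness $\beta$ of the true function is unknown.

The answer depends on how the data are divided. After a random split, the usual ways of tuning the prior are suboptimal \cite{SvZ}. Alternatively, each machine can be made responsible for one region of the design space \cite{KMH,GL}. Nearly optimal rates for support vector machines localized in this way were obtained in \cite{ES}. The Bayesian theory is due to Szab\'o, Hadji and van der Vaart \cite{SHV}. Their general theorems transfer a local contraction rate $\eps_n$ to the aggregated posterior if $m^2=o(n\eps_n^2)$, or if $m=o(n\eps_n^2/\log n)$ in Gaussian and logistic regression. For univariate Mat\'ern and integrated Brownian motion priors of half-integer regularity $\alpha$, with random length scales, they deduce adaptation to $1/2<\beta\le\alpha$, provided that
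\begin{equation}\label{eq:old}
m=o\bigl(n^{1/(2\alpha+1)}/\log n\bigr).
\end{equation}
To our knowledge this is the best available result for growing $m$. (For $m=1$, multivariate Mat\'ern priors with random length scale are treated in \cite{FB}.) Under \eqref{eq:old} a wider range of adaptation must be paid for by fewer machines. The simulations in \cite{SHV} suggest that this is pessimistic: they use $m=50$ in a case where $n^{1/(2\alpha+1)}<4$.

In this paper we determine the optimal rate for every number of machines. After the smallest scales are removed from the hyper-prior of \cite{SHV}, the aggregated Mat\'ern posterior contracts at the rate
\begin{equation}\label{eq:new}
n^{-\beta/(2\beta+d)}+\sqrt{m/n},
\end{equation}
for all $m\le n$, $d\ge1$ and real $0<\beta\le\alpha$, under any fixed design. A lower bound shows that no spatially distributed procedure can improve on \eqref{eq:new}. Hence \eqref{eq:old} is replaced by the necessary and sufficient condition $m\lesssim n^{d/(2\beta+d)}$. For example, for $d=\beta=1$ and $\alpha=7/2$ the admissible number of machines increases from less than $n^{1/8}$ to $n^{1/3}$. With the original hyper-prior the minimax rate persists up to $m\asymp n^{1/(2\beta+1)}/\Lambda$ and is lost just beyond this point, where $\Lambda=\log\log n$ for $1<\alpha<2$ and $\Lambda=\log n$ for $\alpha>2$.

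The endpoint $m\asymp n^{d/(2\beta+d)}$ is of special interest. It was observed numerically in \cite{SHV} that distributing the data can improve the accuracy if the smoothness of the truth varies in space, a situation in which ordinary GP priors are known to be deficient \cite{AW,RR}. We confirm this by computing the exact rate over Besov balls with integrability index $p<2$. This rate improves with $m$ and becomes minimax precisely at the endpoint.

Instead of taking a union bound over the machines, we add up their posterior risks. Such risks were bounded for a fixed GP prior in Gaussian regression in \cite{vVvZ11}. Our local bound combines tests in the style of Le Cam and Birg\'e \cite{Birge} with square roots of likelihood ratios and information inequalities, as in \cite{Walker,Zhang}. The main difficulty is that at the endpoint each local problem has bounded effective dimension, so that the usual prior mass condition fails by a logarithm. As in finite-dimensional models \cite{GGV} we therefore work with ratios of prior masses, which we control uniformly in the length scale through determinants. The lower bounds for specific priors use the superefficiency argument of \cite{BL}.

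Section~\ref{sec:general} contains the general upper and lower bounds. Section~\ref{sec:examples} applies them to integrated Brownian motion and the Mat\'ern process, and Section~\ref{sec:discussion} lists what remains open. The proofs of the general results and of the examples are in Sections~\ref{sec:proof:general} and~\ref{sec:proof:examples}, and rely on the lemmas in Section~\ref{sec:lemmas}.

We denote by $C^\beta(L)$ the functions on $\RR^d$ whose derivatives up to order $\lceil\beta\rceil-1$ are bounded by $L$, the highest ones being H\"older of order $\beta+1-\lceil\beta\rceil$ with constant $L$. The set $B^s_{p,\infty}(L)$ consists of the continuous functions whose Besov and uniform norms are at most $L$, and $H^s$ is the Sobolev space on $\RR^d$. For symmetric matrices, $\preceq$ is the semidefinite order and $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues, padded with zeros. The Euclidean norm is $\|\cdot\|$. Constants $c,C$, and those in $\lesssim$ and $\asymp$, never depend on $n$, $m$, the design or the partition.

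\section{Spatially distributed inference with any number of machines}\label{sec:general}
We observe independent variables $Y_1,\ldots,Y_n$ with densities $p_{f_0,i}$, attached to fixed points $x_i\in(0,1]^d$. The leading examples are the regression and classification models
\begin{align}
Y_i&=f_0(x_i)+Z_i,\qquad Z_i\stackrel{iid}{\sim}\mathrm N(0,\sigma^2),\label{eq:reg}\\
\Pr(Y_i=1)&=1-\Pr(Y_i=0)=1/(1+e^{-f_0(x_i)}),\label{eq:class}
\end{align}
with $\sigma$ known. The cube is partitioned into regions $\mathcal D^{(1)},\ldots,\mathcal D^{(m)}$. The $k$th region contains $n_k\ge1$ design points and lies in a cube of side $\Delta_k\le1$. The $k$th machine combines the corresponding observations $\Y^{(k)}$ with a prior $\Pi^{(k)}$. The aggregated posterior $\Pi_{n,m}(\cdot|\Y)$ is the law of $\sum_k1_{\Dk}f^{(k)}$, for independent draws $f^{(k)}$ from the local posteriors. We speak of the \emph{regular setting} if the design is the grid $\{1/n_0,\ldots,1\}^d$ and the regions are the $m=m_0^d$ half-open cubes of side $1/m_0$, for a divisor $m_0$ of $n_0$.

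The loss is $d_n(f,g)^2=n^{-1}\sum_ih_i(f,g)^2$, where $h_i(f,g)^2=\int(\sqrt{p_{f,i}}-\sqrt{p_{g,i}})^2$. In model \eqref{eq:reg} we use instead the larger quantity $h_i(f,g)^2=(f-g)^2(x_i)/(2\sigma^2)$, so that $d_n$ is a multiple of the empirical $L_2$-distance. In both cases $h_i^2$ is bounded by the Kullback--Leibler divergence. Our upper bounds concern the posterior risk
\[
\Risk(f_0)=\E_0\int d_n(f,f_0)^2\,d\Pi_{n,m}(f|\Y).
\]
By Markov's inequality, $\Risk(f_0)\lesssim\eps_n^2$ implies that $\E_0\Pi_{n,m}(d_n(f,f_0)\ge M_n\eps_n|\Y)\to0$ for every $M_n\to\infty$. In the other direction, we say that \emph{the squared rate over $\mathcal F$ is at least $\delta^2$} if
\begin{equation}\label{eq:lower}
\sup_{f_0\in\mathcal F}\E_0\Pi_{n,m}\bigl(d_n(f,f_0)^2\ge c\,\delta^2\,\big|\,\Y\bigr)\ge1/16 .
\end{equation}

\subsection{Posterior contraction for general priors}
Let $\|\cdot\|_{\infty,k}$ be the uniform norm on $\Dk$ and let $\mathcal N$ denote covering numbers. The concentration function of a centered Gaussian prior with reproducing kernel Hilbert space (RKHS) $\mathbb H$ is
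\[
\phi^{(k)}_{f_0}(\eps)=\inf_{\|\varphi-f_0\|_{\infty,k}<\eps}\|\varphi\|_{\mathbb H}^2-\log\Pi^{(k)}(\|f\|_{\infty,k}<\eps).
\]

\begin{theorem}\label{thm:general}
Suppose that $\KL(p_{f,i},p_{g,i})\le C_0\|f-g\|_{\infty,k}^2$ whenever $x_i\in\Dk$. Let $A\ge1$ and $\eps_k\ge n_k^{-1/2}$ satisfy $\Pi^{(k)}(\|f-f_0\|_{\infty,k}\le A\eps_k)\ge e^{-An_k\eps_k^2}$, and suppose that for every $k$ and $\eps\ge\eps_k$ there is a measurable set $B$ with
\[
\Pi^{(k)}(B^c)\le e^{-n_k\eps^2},\qquad \log\mathcal N(A\eps,B,\|\cdot\|_{\infty,k})\le An_k\eps^2 .
\]
Then $\Risk(f_0)\lesssim n^{-1}\sum_kn_k\eps_k^2$. The conditions on the priors hold for continuous centered GPs that have $f_0$ in their support and satisfy $\phi^{(k)}_{f_0}(\eps_k)\le n_k\eps_k^2$.
\end{theorem}

For GP priors and $n_k=n/m$ this relaxes the condition $m^2=o(n\eps_n^2)$ of \cite[Theorem~2]{SHV} to $m\le n\eps_n^2$. For other priors we ask for a sieve at every radius $\eps\ge\eps_k$, whereas \cite[Theorem~4]{SHV} uses a single radius.

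\subsection{Adaptation}\label{sec:adapt}
A prior with nondegenerate Gaussian marginals gives mass $O(\eps)$ to a ball of radius $\eps$, so that Theorem~\ref{thm:general} cannot yield a bound below $(m/n)\log(n/m)$. To go further we use the structure of the model and the prior.

\begin{assumption}\label{ass:model}
We have $p_{f,i}=p_{f(x_i)}$ for densities $(p_u:u\in\RR)$ such that
\begin{itemize}
\item[(a)] $\KL(p_u,p_v)\le C_0(u-v)^2$ for all $u,v$, where $C_0\ge1$;
\item[(b)] for every $L$ there is $c_L>0$ with $\int(\sqrt{p_u}-\sqrt{p_v})^2\ge c_L\min\{1,(u-v)^2\}$ for $|u|\le L$ and all $v$.
\end{itemize}
\end{assumption}

In model \eqref{eq:reg} the two left sides are $(u-v)^2/(2\sigma^2)$ and $2-2e^{-(u-v)^2/(8\sigma^2)}$. In model \eqref{eq:class} the first is at most $(u-v)^2/8$ and the second is at least the squared difference of the success probabilities. Thus both models satisfy the assumption.

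Let $(G^\tau:\tau>0)$ be centered GPs of regularity $\alpha$, indexed by an inverse length scale. The $k$th machine uses the prior $G^\tau$ with
\begin{equation}\label{eq:scale}
\tau=t\,\tau_k,\qquad \tau_k=\Delta_k^{-1}n_k^{-1/(2\alpha)},
\end{equation}
where $t$ is drawn from a fixed density $g$ such that, for positive constants $C_1,C_2,D_1,D_2$,
\begin{equation}\label{eq:hyper}
C_1e^{-D_1t^\gamma}\le g(t)\le C_2e^{-D_2t^\gamma},\qquad \gamma=\frac{2\alpha d}{2\alpha+d}.
\end{equation}
We call the hyper-prior \emph{untruncated} if \eqref{eq:hyper} holds for all $t>0$, and \emph{truncated} if it holds for $t\ge1$ and $g=0$ on $(0,1)$. In the regular setting with $d=1$ we have $t^\gamma=n^{1/(2\alpha+1)}\tau^{\alpha/(\alpha+1/2)}/m$, so the untruncated version is the hyper-prior of \cite{SHV}, up to its normalizing constant. The quantity $t^\gamma$ acts as the effective dimension of the local prior, and truncation keeps it from falling below one.

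Fix a region and put $N=n_k$. Let $\theta\in\RR^N$ be the vector of values of the process at the local design points and $K_t$ its covariance matrix given $t$. We consider the following conditions, with constants $r,A,A_j$ that do not depend on $k,m,n$.
\begin{itemize}
\item[(P1)] $(s/t)^dK_s\preceq K_t\preceq(t/s)^{2\alpha}K_s$ for $0<s\le t$.
\item[(P2)] $QK_tQ\preceq t^{2\alpha}S$ for all $t>0$, for an orthogonal projection $Q$ with null space of dimension at most $r$ and a matrix $S\succeq0$ with $\lambda_j(S)\le Aj^{-1-2\alpha/d}$.
\item[(P3)] $\tr K_t\le(2N)^A(1+t)^{2\alpha}$ for all $t>0$.
\item[(P4)] Outside an event whose prior probability is at most $A_jN^{-j}$ for every $j$, we have $\max_i|\theta_i|\le A(1+\max_{i\in I}|\theta_i|)$ for all sets $I$ of at least $N/2$ indices.
\end{itemize}
With $\|\cdot\|_\tau$ the RKHS norm of $G^\tau$ and $\omega_t=\det(I+K_t)^{-1/2}$, define
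\begin{align*}
q_k(t)&=\inf_\varphi\Bigl\{\|\varphi\|_{t\tau_k}^2+\sum_{x_i\in\Dk}(f_0-\varphi)^2(x_i)\Bigr\},\\
\Lambda_k&=1+\log_+\int\frac{\omega_{t\wedge1}}{\omega_1}\,g(t)\,dt .
\end{align*}
The first quantity is an approximation error. The second measures how strongly the marginal likelihood favours the scales $t<1$. For the truncated hyper-prior, $\Lambda_k=1$.

\begin{theorem}\label{thm:oracle}
Under Assumption~\ref{ass:model} and (P1)--(P4), for either hyper-prior and uniformly in $\|f_0\|_\infty\le L$,
\[
\Risk(f_0)\lesssim\frac1n\sum_{k=1}^m\Bigl[\Lambda_k+\inf_{t\ge1}\bigl\{t^\gamma+q_k(t)\bigr\}\Bigr].
\]
In model \eqref{eq:reg} conditions (P3) and (P4) are not needed. In general, Assumption~\ref{ass:model}(b) and (P4) can be dropped if $\Lambda_k$ is replaced by $\log(2n_k)$.
\end{theorem}

\subsection{A lower bound for all spatially distributed methods}
In the next theorem $\Pi_{n,m}(\cdot|\Y)$ may be any data-dependent distribution on functions whose marginal on each $\Dk$ depends on $\Y^{(k)}$ only. This includes pasted point estimators and methods that know the smoothness.

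\begin{theorem}\label{thm:lower}
Let Assumption~\ref{ass:model} hold and let $\beta,L>0$. For every design and partition, the squared rate of any such method over the constant functions with values in $[-L,L]$ is at least $m/n$. In the regular setting its squared rate over $C^\beta(L)$ is at least $n^{-2\beta/(2\beta+d)}+m/n$.
\end{theorem}

\section{Examples}\label{sec:examples}

\subsection{Integrated Brownian motion}
Let $d=1$ and $\alpha=\ell+1/2$ for an integer $\ell\ge0$. For the $\ell$-fold integral $I^\ell W$ of a Brownian motion and independent standard normal variables $Z_j$, put
\[
G^\tau(x)=B\sum_{j=0}^\ell Z_j\frac{(\tau x)^j}{j!}+(I^\ell W)(\tau x).
\]

\begin{corollary}\label{cor:IBM}
Consider $m$ equal intervals with $n/m$ design points each, the truncated hyper-prior and any $B^2\ge m$. In model \eqref{eq:reg}, for every $0<\beta\le\ell+1$,
\[
\sup_{f_0\in C^\beta(L)}\Risk(f_0)\lesssim n^{-2\beta/(2\beta+1)}+\frac mn .
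\]
In the regular setting, with $B$ bounded by a fixed power of $n/m$, this is true in every model satisfying Assumption~\ref{ass:model}.
\end{corollary}

\subsection{Mat\'ern process}
From now on $G^\tau$ is the stationary process on $\RR^d$ with unit variance and spectral density
\begin{equation}\label{eq:matern}
C_{\alpha,d}\,\tau^{2\alpha}(\tau^2+\|\xi\|^2)^{-\alpha-d/2},
\end{equation}
for arbitrary $d\ge1$ and $\alpha>0$. The following is our main result.

\begin{corollary}\label{cor:matern}
Let Assumption~\ref{ass:model} hold and use the truncated hyper-prior. If $f_0$ agrees on each $\Dk$ with a function in $C^{\beta_k}(L)$, where $0<\beta_k\le\alpha$, then for every design and partition
\begin{equation}\label{eq:local}
\Risk(f_0)\lesssim\frac mn+\frac1n\sum_{k=1}^m\bigl(n_k\Delta_k^{2\beta_k}\bigr)^{d/(2\beta_k+d)} .
\end{equation}
In particular, if $\sum_k\Delta_k^d\lesssim1$, then for all $m\le n$ and $0<\beta\le\alpha$,
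\begin{equation}\label{eq:main}
\sup_{f_0\in C^\beta(L)}\Risk(f_0)\lesssim n^{-2\beta/(2\beta+d)}+\frac mn .
\end{equation}
If moreover $m\ge n^{d/(2\alpha+d)}$, then \eqref{eq:main} holds for every $\beta>0$.
\end{corollary}

The bound \eqref{eq:main} matches Theorem~\ref{thm:lower}. In the regular setting the aggregated posterior is therefore minimax if and only if $m\lesssim n^{d/(2\beta+d)}$, and it is optimal among spatially distributed methods for every $m$. If $m$ grows at least like a power of $n$, one sufficiently smooth prior has the latter property for all $\beta>0$ at once. Furthermore, the last term of \eqref{eq:local} then equals $m^{-1}\sum_kn^{-2\beta_k/(2\beta_k+d)}$, the average of the local minimax risks.

We next examine the untruncated hyper-prior. In the regular setting the $\Lambda_k$ have a common value $\Lambda(N)$, where $N=n/m$.

\begin{theorem}\label{thm:untruncated}
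Consider the regular setting and the untruncated hyper-prior, and let $0<\beta\le\alpha$. Then $\Lambda(N)\lesssim\log(2N)$ and, under Assumption~\ref{ass:model},
\[
\sup_{f_0\in C^\beta(L)}\Risk(f_0)\lesssim n^{-2\beta/(2\beta+d)}+\frac{m\Lambda(N)}n .
\]
In model \eqref{eq:reg} the squared rate over $C^\beta(L)$ is at least $\min\{m^{-2\beta/d},m\Lambda(N)/n\}$. For $d=1$ and $N\to\infty$,
\[
\Lambda(N)\asymp\begin{cases}1,&\alpha<1,\\ \log\log N,&1<\alpha<2,\\ \log N,&\alpha>2.\end{cases}
\]
\end{theorem}

The three cases cover all values of $\alpha$ allowed in \cite{SHV}. The procedure of that paper is thus minimax for $m\lesssim n^{1/(2\beta+1)}/\Lambda(N)$, and in regression it is not minimax for $n^{1/(2\beta+1)}/\Lambda(N)\ll m\ll n^{1/(2\beta+1)}$.

\begin{remark}
A bound that depends on the model only through Assumption~\ref{ass:model}(a) must contain the term $\log(2n_k)$ of Theorem~\ref{thm:oracle}. Let $N\delta^2=\frac12\log N$, let $p_u$ be the normal density with variance one and mean $(-\delta)\vee u\wedge\delta$, and let $f_0=0$. By the symmetry of the prior, the integrated local likelihood ratio is at least $e^{-N\delta^2/2}=N^{-1/4}$. By Markov's inequality, the prior probability that at least half of the $|\theta_i|$ are less than $\delta$ is at most $2\delta$. The expected posterior probability of this event is therefore at most $2\delta N^{1/4}\to0$. Outside it, $\sum_ih_i(f,f_0)^2\gtrsim\log N$.
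\end{remark}

\begin{remark}
In model \eqref{eq:reg} the jumps at the boundaries can be removed without changing the rate. Let the regions overlap, with $\sum_kn_k\lesssim n$ and $\sum_k\Delta_k^d\lesssim1$, and put $f=\sum_kw_kf^{(k)}$ for a smooth partition of unity $(w_k)$ subordinate to them. By convexity $(f-f_0)^2\le\sum_k1_{\Dk}(f^{(k)}-f_0)^2$. Since our proof bounds each local risk separately, \eqref{eq:main} remains true.
\end{remark}

\subsection{Spatial adaptation}
Let $1\le p\le2$ and $d/p<s<\alpha$, and put $s'=s-d/p+d/2$. The squared minimax rate over $B^s_{p,\infty}(L)$ is $n^{-2s/(2s+d)}$. For $p<2$ these classes are the standard model for inhomogeneous smoothness, on which linear estimators are suboptimal \cite{DJ}.

\begin{theorem}\label{thm:besov}
In the regular setting, with the truncated hyper-prior and under Assumption~\ref{ass:model},
\[
\sup_{f_0\in B^s_{p,\infty}(L)}\Risk(f_0)\lesssim\delta_{n,m}^2:=\frac mn\max\Bigl\{1,\Bigl(\frac n{m^{1+2s/d}}\Bigr)^{d/(2s'+d)}\Bigr\}.
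\]
In model \eqref{eq:reg} the squared rate over $B^s_{p,\infty}(L)$ is also at least $\delta_{n,m}^2$.
\end{theorem}

The non-distributed hierarchical posterior has $\delta_{n,1}^2=n^{-2s'/(2s'+d)}$. For $p<2$ the rate improves polynomially with $m$ up to $m\asymp n^{d/(2s+d)}$, and it is minimax only there.

This value of $m$ can be learned. Suppose that $n$ is a power of $2^d$, and let $\mathcal M$ be the set of powers of $2^d$ in $[n^{d/(2\alpha+d)},n]$. Write $\omega(N)$ for the value of $\omega_1$ in a region with $N$ points, and give $m\in\mathcal M$ the prior weight
\begin{equation}\label{eq:weights}
\pi_m\propto e^{-\lambda m}\,\omega(n/m)^{-m}.
\end{equation}
(Model weights that depend on the sample size were used to remove logarithmic factors in \cite{GLV}.) The resulting posterior $\Pi_n(\cdot|\Y)$ is a mixture of the $\Pi_{n,m}(\cdot|\Y)$, with weights proportional to $\pi_m$ times the product of the local marginal likelihoods. Each local problem thus contributes one additional number.

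\begin{corollary}\label{cor:learn}
Under Assumption~\ref{ass:model} there is $\lambda_0$ such that for $\lambda\ge\lambda_0$, all $1\le p\le2$ and all $d/p<s<\alpha$,
\[
\sup_{f_0\in B^s_{p,\infty}(L)}\E_0\int d_n(f,f_0)^2\,d\Pi_n(f|\Y)\lesssim n^{-2s/(2s+d)} .
\]
The same holds over $C^s(L)$ for $0<s\le\alpha$. In model \eqref{eq:reg}, $\lambda_0$ does not depend on $L$.
\end{corollary}

\section{Discussion}\label{sec:discussion}
Distributing the data spatially costs one degree of freedom per machine, and a suitable hyper-prior ensures that adaptation costs nothing more. In return every region obtains its own length scale, which at the critical number of machines is enough for minimax recovery of inhomogeneous functions.

Several questions remain. We do not treat Mat\'ern priors with $\beta>\alpha$ when $m<n^{d/(2\alpha+d)}$, and Theorem~\ref{thm:untruncated} does not decide the case $m\asymp n^{d/(2\beta+d)}$ if $\Lambda(N)\to\infty$. We have not made $\lambda_0$ explicit. As in \cite{SHV}, the loss is measured at the design points. The coverage of credible sets and the variance-weighted aggregation rule proposed in that paper are not addressed.

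\appendix

\section{Proofs of the general results}\label{sec:proof:general}
We mostly work in a single region and drop the index $k$. Put $N=n_k$ and $H(f,g)^2=\sum_{x_i\in\Dk}h_i(f,g)^2$. Let $\Lik(f)$ be the local likelihood ratio of $f$ to $f_0$, and set
\[
\KL(f)=-\E_0\log\Lik(f),\qquad Z=\int e^{-\KL(f)}\,d\Pi(f).
\]
Then $n\Risk(f_0)$ is the sum of the local risks $\E_0\int H(f,f_0)^2\,d\Pi(f|\Y^{(k)})$, which we bound by Lemma~\ref{lem:risk}. For the priors of Section~\ref{sec:adapt} we write $\Pi_t=\mathrm N(0,K_t)$, $\omega=\omega_1$, $\bar\omega=\omega e^{\Lambda}$ and $\nu=1+2\alpha/d=2\alpha/\gamma$. The vector of values of $f_0$ is $\theta_0$. By the usual formula for ridge regression, $q(t)=\theta_0^T(I+K_t)^{-1}\theta_0$.

\subsection{Proof of Theorem~\ref{thm:general}}
Choose $\eta>0$ with $2A\sqrt{C_0}\,\eta\le1/10$ and $A\eta^2\le1/32$. For $R\ge R_0:=\sqrt N\eps_k/\eta$, take the set $B$ belonging to $\eps=\eta R/\sqrt N$. Since $H\le\sqrt{C_0N}\|\cdot\|_{\infty,k}$, Lemma~\ref{lem:risk} applies with $w=1$ and $b=\eta^2$. As $Z\ge e^{-(A+C_0A^2)N\eps_k^2}$, the local risk is at most a multiple of $N\eps_k^2$.

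For a Gaussian prior, Theorem~2.1 of \cite{vVvZ08} states that if $\phi_{f_0}(\eps)\le N\eps^2$ and $N\eps^2\ge1$, then $\Pi(\|f-f_0\|_{\infty,k}<2\eps)\ge e^{-N\eps^2}$, and there is a set $B$ with $\Pi(B^c)\le e^{-2N\eps^2}$ and $3\eps$-entropy at most $12N\eps^2$. Because $\phi_{f_0}$ is decreasing, this applies to every $\eps\ge\eps_k$. \qed

\subsection{Proof of Theorem~\ref{thm:oracle}}\label{sec:proof:oracle}
We show that
\begin{equation}\label{eq:Z}
Z\ge\omega\exp\Bigl(-C\inf_{t\ge1}\{t^\gamma+q(t)\}\Bigr),
\end{equation}
and that Lemma~\ref{lem:risk} applies with $w=C\bar\omega$ and constants $b,R_0$. The theorem then follows.

\paragraph{Proof of \eqref{eq:Z}}
For $t\ge1$, Gaussian integration and Lemma~\ref{lem:det}(iii) give
\[
\int e^{-C_0\|\theta-\theta_0\|^2}d\Pi_t=\frac{\exp\{-C_0\theta_0^T(I+2C_0K_t)^{-1}\theta_0\}}{\det(I+2C_0K_t)^{1/2}}\ge\omega e^{-Ct^\gamma-C_0q(t)} .
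\]
Given $t_0\ge1$, we have $q(t)\le2^dq(t_0)$ on $[t_0,2t_0]$ by (P1), and this interval has hyper-prior mass at least $C_1e^{-D_1(2t_0)^\gamma}$. Now use that $\KL(f)\le C_0\|\theta-\theta_0\|^2$.

\paragraph{The sieve and its entropy}
Put $\eta=1/(60\sqrt{C_0})$. We choose, in this order, a small constant $\eps>0$, a smaller constant $\delta>0$ and a large constant $R_0$. For $R\ge R_0$ define $T\ge1$ by $T^\gamma=\eps R^2$, and put $\rho=e^{\delta R^2}$, $\Sigma=I+2T^{2\alpha}S$, $W=Q\Sigma^{-1}Q$ and
\[
\mathcal B=\{\theta:\|\theta-\theta_0\|\le\rho\},\qquad \mathcal F=\{\theta\in\mathcal B:\theta^TW\theta\le\eta^2R^2\}.
\]
By Lemma~\ref{lem:det}(i), $\log\det\Sigma\le C\eps R^2$.

The ellipsoid $\{z:z^T\Sigma^{-1}z\le1\}$ has $J\le\log_2\det\Sigma$ semi-axes longer than $\sqrt2$. By comparing volumes, its projection on these axes is covered by $3^J(\det\Sigma)^{1/2}$ unit balls. Hence the ellipsoid is covered by $e^{C\eps R^2}$ balls of radius $2$. For $\theta\in\mathcal F$ the vector $Q\theta/(\eta R)$ lies in this ellipsoid, while $(I-Q)\theta$ lies in a ball of radius $\rho$ and dimension at most $r$, which is covered by $(3\rho)^r$ balls of radius $1\le\eta R$. Thus $\mathcal F$ is covered by $e^{C\eps R^2}(3\rho)^r\le e^{R^2/32}$ sets of Euclidean diameter at most $6\eta R$, and hence of $H$-diameter at most $R/10$.

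\paragraph{The mass inside $\mathcal B$}
Lemma~\ref{lem:gauss}, applied with the zero matrix, and Lemma~\ref{lem:det}(ii) give
\begin{equation}\label{eq:ball}
\Pi(\mathcal B)\lesssim\rho^r\int(1+t)^{dr/2}\omega_{t\wedge1}\,g(t)\,dt\lesssim\bar\omega\rho^r\le\bar\omega e^{R^2/16}.
\end{equation}
For $t\le T$, the matrix $M=K_t^{1/2}WK_t^{1/2}$ has the same eigenvalues as $\Sigma^{-1/2}QK_tQ\Sigma^{-1/2}\preceq T^{2\alpha}S\Sigma^{-1}$. Therefore $M\preceq I/2$ and $\tr M\le\log\det\Sigma\le\eta^2R^2/4$. We apply Lemma~\ref{lem:gauss} with $W$ for $t\le T$, and bound the integral in \eqref{eq:ball} over $t>T$ by \eqref{eq:hyper}. This gives
\begin{equation}\label{eq:rem}
\Pi(\mathcal B\setminus\mathcal F)\lesssim\bar\omega\rho^r\bigl(e^{-\eta^2R^2/4}+e^{-D_2\eps R^2/2}\bigr)\lesssim\bar\omega e^{-\delta R^2}.
\end{equation}

\paragraph{The mass outside $\mathcal B$}
Let $U_R=\{f:H(f,f_0)\le2R\}$. We claim that
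\begin{equation}\label{eq:loc}
\Pi(U_R\setminus\mathcal B)\lesssim\omega e^{-\delta R^2}.
\end{equation}
Together with \eqref{eq:ball} and \eqref{eq:rem}, this verifies the conditions of Lemma~\ref{lem:risk} with $b=\delta$ and $w=C\bar\omega$.

In model \eqref{eq:reg} the set in \eqref{eq:loc} is empty for large $R_0$. In general, (P3) and Lemma~\ref{lem:det}(i) show that $1/\omega$ and $\int\|\theta-\theta_0\|^2d\Pi$ are bounded by $(2N)^{A'}$, for a constant $A'$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\Pi(\mathcal B^c)\le(2N)^{A'}e^{-2\delta R^2},
\end{equation}
which proves \eqref{eq:loc} if $e^{\delta R^2}\ge(2N)^{2A'}$. In the opposite case $N\ge8R^2/c_L$, because $R\ge R_0$. By Assumption~\ref{ass:model}(b), on $U_R$ at most $4R^2/c_L\le N/2$ coordinates satisfy $|\theta_i-\theta_{0,i}|>1$. Outside the exceptional event of (P4) all coordinates of $\theta-\theta_0$ are then bounded by a constant, and a second use of Assumption~\ref{ass:model}(b) gives $\|\theta-\theta_0\|\le CR\le\rho$. Thus $U_R\setminus\mathcal B$ is contained in the exceptional event, whose probability is at most a multiple of $(2N)^{-3A'}\le\omega e^{-\delta R^2}$.

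Note that $b$, $R_0$ and $w$ depend on $f_0$ only through $L$, and not at all in model \eqref{eq:reg}. Without Assumption~\ref{ass:model}(b) and (P4), we use \eqref{eq:markov} in place of \eqref{eq:loc}. As $\bar\omega\le e$, the lemma applies with $w=C(2N)^{A'}$, and $\log(w/\omega)\lesssim\log(2N)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Probabilities refer to the data and a draw $f$ jointly. We use a counting argument: if finitely many events have average probability at least $1/8$, then with probability at least $1/16$ at least a fraction $1/16$ of them occur.

Take $0<\delta\le L\wedge1$ with $C_0\delta^2\le1/2$, and put $\kappa^2=c_L\delta^2/4$. Let $\pi_k(u)$ be the probability, under $f_0\equiv u$, that $H(f,u)\ge\kappa$ in region $k$. For $u\in[-L,0]$ and $u'=u+\delta/\sqrt{n_k}$ we have $H(u,u')\ge2\kappa$. By Pinsker's inequality the two laws of $\Y^{(k)}$ are at total variation distance at most $1/2$. Hence $\pi_k(u)+\pi_k(u')\ge1/2$, and the average of $\pi_k$ over $[-L,L]$ is at least $1/8$. Some $u$ therefore satisfies $m^{-1}\sum_k\pi_k(u)\ge1/8$, and then $d_n(f,u)^2\ge\kappa^2m/(16n)$ with probability at least $1/16$.

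The other term is the classical minimax bound, and needs proof only for large $n$. Split the domain into $M^d$ equal cubes, with $M=\lfloor n^{1/(2\beta+d)}\rfloor$, and place in each a smooth bump of height $\pm\delta M^{-\beta}$. For small $\delta$ these functions belong to $C^\beta(L)$. Changing one sign changes the law of $\Y$ by at most $1/2$ in total variation, while the sum of the $h_i^2$ over that cube is bounded away from zero. Averaged over the signs, each cube thus contributes at least a constant to $nd_n^2$ with probability at least $1/4$, and the counting argument applies again. \qed

\section{Proofs for the examples}\label{sec:proof:examples}
Let the region lie in $z+[0,\Delta]^d$, and fix a smooth, compactly supported function $\chi$ that equals one on $[-1,1]^d$. We put $a=\tau\Delta=tN^{-1/(2\alpha)}$. If $t\ge1$ is parametrized by $t^\gamma=J^d$, then
\begin{equation}\label{eq:aJ}
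a^{2\alpha}=J^{2\alpha+d}/N,\qquad\text{so that } a\le J\text{ whenever }J^d\le N.
\end{equation}

\subsection{Verification of (P1)--(P4)}
For both priors let $\ell=\lfloor\alpha\rfloor$ and $r=\binom{\ell+d}{d}$. For an integer $J$, split the cube into $J^d$ equal subcubes. Let $Q_J$ project $\RR^N$ on the orthocomplement of the value vectors of the piecewise polynomials of degree at most $\ell$, and put $Q=Q_1$. For (P2) it suffices to find $S=QSQ$ with $QK_tQ\preceq t^{2\alpha}S$ and
\begin{equation}\label{eq:trace}
\tr(Q_JSQ_J)\lesssim J^{-2\alpha},\qquad J=1,2,\ldots.
\end{equation}
Indeed, then $\tr S\lesssim1$ and $\sum_{j>rJ^d}\lambda_j(S)\lesssim J^{-2\alpha}$, whence $\lambda_{2rJ^d}(S)\lesssim J^{-2\alpha-d}$.

\paragraph{The Mat\'ern process}
The quotient of the spectral densities \eqref{eq:matern} at $t\tau_k$ and $s\tau_k$ lies in $[(s/t)^d,(t/s)^{2\alpha}]$, which gives (P1). With $e_\xi$ the value vector of $x\mapsto e^{i\xi^Tx}$, put
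\[
S=C_{\alpha,d}\,\tau_k^{2\alpha}\int(Qe_\xi)(Qe_\xi)^*\,\|\xi\|^{-2\alpha-d}\,d\xi .
\]
Then $QK_tQ\preceq t^{2\alpha}S$. On a cube of side $w$, the function $e^{i\xi^Tx}$ is uniformly within $C\min\{1,(w\|\xi\|)^{\ell+1}\}$ of a polynomial of degree $\ell$, and since $\ell+1>\alpha$,
\begin{equation}\label{eq:taylor}
\int\min\{1,(w\|\xi\|)^{2\ell+2}\}\,\|\xi\|^{-2\alpha-d}\,d\xi=Cw^{2\alpha}.
\end{equation}
Thus $S$ is finite and $\tr(Q_JSQ_J)\lesssim N(\tau_k\Delta/J)^{2\alpha}=J^{-2\alpha}$.

Condition (P3) holds as $\tr K_t=N$. For $\kappa=\alpha\wedge1$, the inequality $|e^{iy}-1|^2\le4|y|^\kappa$ gives $\Var(\theta_i-\theta_1|t)\lesssim a^\kappa$. Since $g$ has moments of all orders, Markov's inequality gives $\Pi(\max_i|\theta_i-\theta_1|>1)\le C_jN^{1-j\kappa/(2\alpha)}$ for every $j$. This implies (P4).

\paragraph{Integrated Brownian motion}
By self-similarity, $K_t$ is a sum of fixed nonnegative definite matrices multiplied by $1,t^2,\ldots,t^{2\ell}$ and $t^{2\alpha}$. This gives (P1), and $QK_tQ=t^{2\alpha}S$ for $S=QK_1Q$. On an interval of length $w$, the difference between $G^\tau$ and its Taylor polynomial of degree $\ell$ at the left endpoint is again an integrated Brownian motion, with variance at most $(\tau w)^{2\alpha}$. This gives \eqref{eq:trace}.

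Now consider the regular setting with $B$ at most a power of $N$. Then (P3) follows from $\Var G^\tau(x)\lesssim B^2(1+\tau)^{2\alpha}$ and $\tau\le mt\le B^2t$. The Taylor remainder on the whole region has variance at most $t^{2\alpha}/N$, so it is bounded by one at all design points, except with prior probability $C_jN^{1-j}$. For large $N$, any $N/2$ of the design points include $\ell+1$ points at mutual distances at least $c\Delta$. By Lagrange interpolation the Taylor polynomial is bounded on the region by a multiple of its maximum over these points. This proves (P4), which is trivial for bounded $N$.

\subsection{Proof of Corollaries~\ref{cor:IBM} and~\ref{cor:matern}}
Write $\beta=\beta_k$ and choose $J=1\vee(N\Delta^{2\beta})^{1/(2\beta+d)}$, $t^\gamma=J^d$ and $\mu=J/\Delta\ge1$. Then $J^d\le N$ and, by \eqref{eq:aJ},
\begin{equation}\label{eq:choice}
N\mu^{-2\beta}\le J^d,\qquad \tau\ge\mu^{1-\beta/\alpha}.
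\end{equation}
We show that $q(t)\lesssim J^d$. Theorem~\ref{thm:oracle} then gives \eqref{eq:local}. For equal $\beta_k$, H\"older's inequality bounds the sum in \eqref{eq:local} by $n^{d/(2\beta+d)}(\sum_k\Delta_k^d)^{2\beta/(2\beta+d)}$, which yields \eqref{eq:main} and Corollary~\ref{cor:IBM}. The last assertion of Corollary~\ref{cor:matern} follows from $C^\beta(L)\subset C^\alpha(CL)$ for $\beta>\alpha$.

Let $P$ be the Taylor polynomial of $f_0$ at $z$ of degree $\lceil\beta\rceil-1$. The function $F(y)=\Delta^{-\beta}\chi(y)(f_0-P)(z+\Delta y)$ belongs to $C^\beta(CL)$. For $u\ge1$, let $F_u$ be its convolution, at bandwidth $1/u$, with a smooth compactly supported kernel whose moments of orders $1,\ldots,\ell$ vanish. The $F_u$ are supported in a fixed ball and satisfy the standard bounds
\begin{equation}\label{eq:conv}
\|F-F_u\|_\infty\lesssim u^{-\beta},\qquad \|D^jF_u\|_\infty\lesssim u^{(|j|-\beta)_+}.
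\end{equation}
Put $\varphi_1(x)=\Delta^\beta F_J((x-z)/\Delta)$. By \eqref{eq:choice}, the sum of the squares of $f_0-P-\varphi_1$ over the local design points is at most $CN\mu^{-2\beta}\le CJ^d$. It remains to bound the RKHS norms.

\paragraph{Integrated Brownian motion}
By \cite[Lemma~10]{SHV},
\[
\|\varphi\|_\tau^2=\sum_{j=0}^\ell\frac{\varphi^{(j)}(0)^2}{B^2\tau^{2j}}+\tau^{-2\alpha}\int_0^1\varphi^{(\ell+1)}(x)^2\,dx .
\]
Take $\varphi=P+\varphi_1$. By \eqref{eq:choice} and \eqref{eq:conv}, the second term is at most a multiple of $\mu^{2\beta-2\alpha}\Delta\mu^{2\ell+2-2\beta}=J$. Furthermore,
\[
|\varphi^{(j)}(0)|\tau^{-j}\lesssim\mu^{(j-\beta)_+}\tau^{-j}\le\mu^{j\beta/\alpha-j\wedge\beta}.
\]
The exponent is nonpositive for $\beta\le\alpha$ and at most $1/2$ for $\beta\le\alpha+1/2$. So the first term is at most a multiple of $\mu/B^2\le J$.

\paragraph{The Mat\'ern process}
On $\RR^d$ we have $\|\varphi\|_\tau^2=C\tau^{-2\alpha}\int(\tau^2+\|\xi\|^2)^{\alpha+d/2}|\hat\varphi(\xi)|^2d\xi$. A change of variables shows that
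\begin{equation}\label{eq:rkhs}
\bigl\|\psi\bigl((\cdot-z)/w\bigr)\bigr\|_\tau^2\lesssim(\tau w)^d\|\psi\|_{L_2}^2+(\tau w)^{-2\alpha}\|\psi\|_{H^{\alpha+d/2}}^2 .
\end{equation}
Interpolation between the two bounds in \eqref{eq:conv} gives $\|F_{2u}-F_u\|_{H^{\alpha+d/2}}\lesssim u^{\alpha+d/2-\beta}$. Summing a geometric series, we find $\|F_J\|_{H^{\alpha+d/2}}\lesssim J^{\alpha+d/2-\beta}$. Hence, by \eqref{eq:aJ} and \eqref{eq:choice},
\[
\|\varphi_1\|_\tau^2\lesssim\Delta^{2\beta}\bigl(a^d+a^{-2\alpha}J^{2\alpha+d-2\beta}\bigr)\le J^d+N\mu^{-2\beta}\le2J^d .
\]
Since $\tau\ge1$, the width $w=\Delta\vee\tau^{-1}$ is at most one, and $\tau w=a\vee1\in[1,J]$. The function $\varphi_0=P\chi((\cdot-z)/w)$ equals $P$ on the region, and \eqref{eq:rkhs} gives $\|\varphi_0\|_\tau^2\lesssim J^d$. Take $\varphi=\varphi_0+\varphi_1$. All constants are uniform in $\beta\in(0,\alpha]$. \qed

\subsection{Proof of Theorem~\ref{thm:untruncated}}
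The upper bound on the risk follows from Theorem~\ref{thm:oracle} and the preceding bound on $q$. Also $\Lambda\le1+\log(1/\omega)\lesssim\log(2N)$, as noted before \eqref{eq:markov}.

\paragraph{The lower bound}
Place in every region the bump of Lemma~\ref{lem:bump}, with $J=1$ and $\zeta^2=\kappa\min\{\Delta^{2\beta},\Lambda/N\}$. For a small constant $\kappa$ the resulting function belongs to $C^\beta(L)$, and the term $CV$ in the lemma is at most $\Lambda/4$. If $N\zeta^2$ is less than a given constant, the assertion follows from Theorem~\ref{thm:lower}. If it exceeds a sufficiently large constant, then $N$, $V$ and $\Lambda$ are large, and the bound of the lemma is at most $1/2$. Each region then contributes a multiple of $N\zeta^2$ to $nd_n^2$ with probability at least $1/2$. The counting argument in the proof of Theorem~\ref{thm:lower} gives \eqref{eq:lower} with $\delta^2=\zeta^2$.

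\paragraph{The order of $\Lambda(N)$}
Let $d=1$ and $t\le1$, so that $a\le1$. For $j=0,1,2$, the functions $y^j\chi(y)$ of $y=\tau(x-z)$ have bounded RKHS norm, by \eqref{eq:rkhs}. Their value vectors are $a^jv_j$, where $v_j=((i/N)^j)_{i\le N}$. The reproducing property gives $K_t\succeq c\sum_{j=0}^2a^{2j}v_jv_j^T$. The matrix $(v_j^Tv_l/N)_{j,l}$ has a nonsingular limit, so for large $N$
\[
\det(I+K_t)\gtrsim N(1+Na^2)(1+Na^4).
\]
In the other direction, $\lambda_1(K_t)\le N$, and for $\alpha>1$ also $\sum_{j\ge2}\lambda_j(K_t)\le\sum_i\Var(\theta_i-\theta_1|t)\lesssim Na^2$. By Lemma~\ref{lem:det}(i), the eigenvalues beyond the first $r=\lfloor\alpha\rfloor+1$ contribute a bounded factor to the determinant. Put $\Gamma=\int(\omega_{t\wedge1}/\omega)g(t)\,dt$ and note that $g\asymp1$ on $(0,1]$.

For $\alpha<1$ we obtain $\omega_t\asymp N^{-1/2}$ and $\Gamma\asymp1$. For $1<\alpha<2$ we obtain $\omega_t\asymp N^{-1/2}(1+tN^{1/2-1/(2\alpha)})^{-1}$ and $\Gamma\asymp\log N$. For $\alpha>2$ we have $\omega\lesssim N^{-3/2+3/(2\alpha)}$, while $\omega_t\gtrsim N^{-1/2}$ for $t\le N^{1/(2\alpha)-1/2}$. Hence $\Gamma\gtrsim N^{1/2-1/\alpha}$. \qed

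\subsection{Proof of Theorem~\ref{thm:besov}}
Put $J_*=1\vee(N\Delta^{2s})^{1/(2s'+d)}$, so that $n\delta_{n,m}^2=mJ_*^d$.

\paragraph{The upper bound}
By Theorem~\ref{thm:oracle} it suffices to show that
\begin{equation}\label{eq:besov}
\sum_k\inf_{t\ge1}\{t^\gamma+q_k(t)\}\lesssim mJ_*^d .
\end{equation}
Expand $f_0=\sum_{l\ge0}f_{[l]}$ in sufficiently smooth, compactly supported wavelets, with the scaling functions included at level $l=0$. If the wavelets are normalized in the uniform norm, the coefficients at level $l$ have $\ell_p$-norm at most $C2^{-l(s-d/p)}$; see \cite[Section~4.3]{GN}. Let $b_{kl}$ be the $\ell_2$-norm of the coefficients at level $l$ whose wavelets meet $\Dk$, and put $j_l=2^l\Delta$. Each such wavelet meets at most $C(1\vee j_l^{-d})$ regions. Since $p\le2$, we can write
\begin{equation}\label{eq:bkl}
b_{kl}=\Delta^sj_l^{-s}(1\vee j_l)^{d/p}\,w_{kl},\qquad\text{where }\frac1m\sum_kw_{kl}^p\lesssim1 .
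\end{equation}

Let $t^\gamma=J^d\in[1,N]$. As $\sqrt{q_k(t)}$ is a seminorm in $f_0$, we may bound the contribution of each level separately.
\begin{itemize}
\item If $j_l<a$, that is $2^l<\tau$, take $\varphi=f_{[l]}\,\chi(\tau(\cdot-z)/(a\vee1))$. By \eqref{eq:rkhs} with $w=1/\tau$, its norm is at most $C(a\vee1)^{d/2}2^{-l(s-d/p)}$. These terms add up to at most $CJ^{d/2}$.
\item If $a\le j_l\le J$, let $\varphi$ be the part of $f_{[l]}$ formed by the wavelets that meet the region. By \eqref{eq:rkhs} with $w=2^{-l}$, its norm is at most a multiple of $(j_l/a)^\alpha b_{kl}=\sqrt Nj_l^\alpha J^{-\alpha-d/2}b_{kl}$.
\item If $j_l>J$, take $\varphi=0$. The support of a wavelet contains at most $C(1+Nj_l^{-d})$ design points, so the contribution is at most $C(1+\sqrt Nj_l^{-d/2})b_{kl}$. Here $\sum_lb_{kl}\lesssim1$.
\end{itemize}
Inserting \eqref{eq:bkl}, we obtain with $\eps=(\alpha-s)\wedge(s-d/p)$ that
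\[
\sqrt{q_k(t)}\lesssim J^{d/2}+\sqrt N\Delta^sJ^{-s'}\sum_l\min(j_l/J,J/j_l)^\eps\,w_{kl}.
\]
This also holds if $J^d>N$, because $q_k(t)\le NL^2$. Put $w_k=1+\sum_l\min(j_l/J_*,J_*/j_l)^\eps w_{kl}$. Then $\sum_kw_k\lesssim m$, since $p\ge1$. Choose $J=J_*w_k^{1/d}$ in region $k$. As $\sqrt N\Delta^s\le J_*^{s'+d/2}$ and $s'-\eps\ge d/2$, the last term of the display is at most $J_*^{d/2}w_k^{1-(s'-\eps)/d}\le J^{d/2}$. Thus $t^\gamma+q_k(t)\lesssim J_*^dw_k$, which proves \eqref{eq:besov}.

\paragraph{The lower bound}
For bounded $J_*$ use Theorem~\ref{thm:lower}. Otherwise place in every region the bump of Lemma~\ref{lem:bump}, with $J=MJ_*$ and $\zeta=\kappa\Delta^sJ^{d/p-s}$. The derivatives of order $j\ge0$ of the resulting function have $L_p$-norm at most $C\zeta J^{-d/p}(J/\Delta)^j$. By interpolation the function belongs to $B^s_{p,\infty}(L)$ for a small $\kappa$, which does not depend on $M\ge1$.

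We have $V\asymp N\Delta^{2s}J^{-2s'}=M^{-2s'}J_*^d$, and so $J^d/V\asymp M^{2s'+d}$. Since $(VJ^{d\nu})^{1/(\nu+1)}=V(J^d/V)^{\nu/(\nu+1)}$, we can fix $M$ so large that the bound of the lemma is at most $Ce^{-V}$. If $J_*$ is large enough, then $V$ and $N/J^d\ge J_*^{2s'}/M^d$ are large, so the lemma applies and its bound is at most $1/2$. The counting argument concludes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:learn}}
Let $\Pi^m$ be the law of the pasted prior with $m$ regions, and let $\Lik$ now be the likelihood ratio of all data. The posterior is unchanged if we use the unnormalized prior $\tilde\Pi=\sum_{m\in\mathcal M}e^{-\lambda m}\omega(n/m)^{-m}\Pi^m$. An integral of $e^{bnd_n^2/8}\Lik$ against $\Pi^m$ is a product of $m$ independent local integrals. Section~\ref{sec:proof:oracle} shows that each of these satisfies \eqref{eq:numerator} with $w=C\omega(n/m)$ and the same constants. Hence
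\[
\E_0\Bigl(\int e^{bnd_n(f,f_0)^2/8}\Lik\,d\tilde\Pi\Bigr)^{1/2}\le\sum_{m\ge1}(Ce^{-\lambda/2})^m\le1
\]
for $\lambda\ge\lambda_0:=2\log(2C)$. By \eqref{eq:denominator} and \eqref{eq:Z}, for each $m\in\mathcal M$,
\[
\E_0\log\int\Lik\,d\tilde\Pi\ge-\lambda m-C\sum_k\inf_{t\ge1}\{t^\gamma+q_k(t)\}.
\]
Take the smallest $m\in\mathcal M$ with $m\ge n^{d/(2s+d)}$. By \eqref{eq:besov}, or by the proof of Corollary~\ref{cor:matern} in the H\"older case, the right side is at least $-Cm$. The inequality \eqref{eq:jensen}, applied to $\tilde\Pi$, now bounds the risk by a multiple of $m/n$. \qed

\section{Technical lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:test}
If $H(f,f_1)\le H(f_0,f_1)/10$ for all $f$ in a measurable set $\mathcal A$, then
\[
\E_0\Bigl(\int_{\mathcal A}\Lik\,d\Pi\Bigr)^{1/2}\le\Pi(\mathcal A)^{1/2}e^{-H(f_0,f_1)^2/8}.
\]
\end{lemma}

\begin{proof}
Write $H=H(f_0,f_1)$. By the Cauchy--Schwarz inequality it suffices to find a statistic $\Psi>0$ with $\E_0\Psi\le e^{-H^2/4}$ and $\E_f\Psi^{-1}\le1$ for $f\in\mathcal A$. In model \eqref{eq:reg} take $\Psi=\Lik(f_1)^{1/2}$. Direct calculation gives $\E_0\Psi=e^{-H^2/4}$ and $\E_f\Psi^{-1}\le e^{-H^2/4+H^2/10}$.

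In general let $a,b,c$ be the square roots of $p_{f_0,i},p_{f_1,i},p_{f,i}$. Put $u_i=(a-b)/(a+b)$, with $0/0=0$, and $\Psi^{-1}=\prod_i(1+u_i(Y_i))$. Then $\E_0\Psi=\prod_i(1-h_i(f_0,f_1)^2/4)$. Furthermore,
\[
b^2u_i\le\tfrac14(a^2-b^2)-\tfrac14(a-b)^2,\qquad (c^2-b^2)u_i\le(c-b)^2+2|c-b||a-b|.
\]
We integrate and sum over $i$ to obtain
\[
\log\E_f\Psi^{-1}\le\sum_i\int c^2u_i\le\Bigl(-\frac14+\frac1{100}+\frac15\Bigr)H^2\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:risk}
Let $w>0$, $R_0\ge1$, $0<b\le1/8$ and $U_R=\{f:H(f,f_0)\le2R\}$. Suppose that for every $R\ge R_0$ we have $\Pi(U_R)\le we^{R^2/16}$, and that, apart from a set of prior mass at most $we^{-bR^2}$, the ball $U_R$ is covered by at most $e^{R^2/32}$ measurable sets of $H$-diameter at most $R/10$. Then
\begin{align}
\E_0\Bigl(\int e^{bH(f,f_0)^2/8}\Lik\,d\Pi\Bigr)^{1/2}&\le C_be^{R_0^2}\sqrt w,\label{eq:numerator}\\
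\E_0\log\int\Lik\,d\Pi&\ge\log Z,\label{eq:denominator}
\end{align}
and the local risk is at most $C_b'R_0^2+(8/b)\log(w/Z)$.
\end{lemma}

\begin{proof}
Decompose the integral in \eqref{eq:numerator} over the ball $\{H(f,f_0)\le R_0\}$ and the shells $\{R<H(f,f_0)\le2R\}$, for $R=2^jR_0$, and use the subadditivity of the square root. By Jensen's inequality the ball contributes at most $\sqrt we^{R_0^2}$. Within a shell, apply Lemma~\ref{lem:test} to its intersection with each covering set, with $f_1$ any point of that intersection, and apply Jensen's inequality to the uncovered part. The shell then contributes at most
\[
e^{bR^2/4}\sqrt w\,\bigl(e^{R^2/32}e^{R^2/32}e^{-R^2/8}+e^{-bR^2/2}\bigr)\le2\sqrt we^{-bR^2/4}.
\]
Summation over $j\ge0$ gives \eqref{eq:numerator}.

For \eqref{eq:denominator} we may assume that $Z>0$. Jensen's inequality for the probability measure $d\Pi'=e^{-\KL}d\Pi/Z$ gives $\log\int\Lik\,d\Pi\ge\log Z+\int(\log\Lik+\KL)\,d\Pi'$. The last term has mean zero, by Fubini's theorem and $\int\KL\,d\Pi'<\infty$. Finally, two more applications of Jensen's inequality give
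\begin{equation}\label{eq:jensen}
\frac b8\,\E_0\int H(f,f_0)^2\,d\Pi(f|\Y^{(k)})\le2\log\E_0\Bigl(\int e^{bH(f,f_0)^2/8}\Lik\,d\Pi\Bigr)^{1/2}-\E_0\log\int\Lik\,d\Pi,
\end{equation}
from which the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\theta\sim\mathrm N(0,K)$, and let $W\succeq0$ be such that $M=K^{1/2}WK^{1/2}\preceq I/2$. Then for all $\theta_0$, $\rho>0$ and $y\ge0$,
\[
\Pr\bigl(\|\theta-\theta_0\|\le\rho,\ \theta^TW\theta\ge y\bigr)\le\det(I+\rho^{-2}K)^{-1/2}\,e^{1/2-y/2+\tr M}.
\]
\end{lemma}

\begin{proof}
Bound the indicator of the event by $\exp\{(1-y+\theta^TW\theta-\rho^{-2}\|\theta-\theta_0\|^2)/2\}$, and write $\theta=K^{1/2}z$ with $z$ standard normal. The function $z^T(I-M)z+\rho^{-2}\|K^{1/2}z-\theta_0\|^2$ is a nonnegative quadratic polynomial. Completing the square, we bound the probability by $e^{1/2-y/2}\det(I-M+\rho^{-2}K)^{-1/2}$. Because $(I-M)^{-1}\succeq I$, this determinant is at least $\det(I-M)\det(I+\rho^{-2}K)$. Finally $\det(I-M)\ge e^{-2\tr M}$.
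\end{proof}

\begin{lemma}\label{lem:det}
Conditions (P1) and (P2) imply the following, for all $t>0$.
\begin{itemize}
\item[(i)] $\lambda_{r+j}(K_t)\le At^{2\alpha}j^{-\nu}$ for $j\ge1$, and $\log\det(I+xS)\lesssim x^{1/\nu}$ for $x>0$.
\item[(ii)] $\det(I+\rho^{-2}K_t)^{-1/2}\lesssim\rho^r(1+t)^{dr/2}\omega_{t\wedge1}$ for $\rho\ge1$, and $\omega_{t\wedge1}\lesssim(1+t^{-\alpha r})\omega$.
\item[(iii)] $\det(I+xK_t)^{-1/2}\gtrsim\omega_{t\wedge1}e^{-Ct^\gamma}$, with constants depending on $x>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Cauchy's interlacing theorem and the bound $\sum_j\log(1+xj^{-\nu})\le\int_0^\infty\log(1+xy^{-\nu})\,dy=Cx^{1/\nu}$. Separating the first $r$ eigenvalues from the others, we deduce that for $t\le1$ and all $x>0$,
\[
(x\wedge1)^r\omega_t^{-2}\lesssim\det(I+xK_t)\lesssim(x\vee1)^re^{Cx^{1/\nu}}\omega_t^{-2}.
\]
Parts (ii) and (iii) follow, since by (P1) we have $t^{-d}K_1\preceq K_t\preceq t^{2\alpha}K_1$ for $t\ge1$ and $K_t\succeq t^{2\alpha}K_1$ for $t\le1$.
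\end{proof}

\begin{lemma}\label{lem:bump}
Consider model \eqref{eq:reg} in the regular setting and the Mat\'ern prior with either hyper-prior. Fix a smooth function $\Phi\not\equiv0$ supported in $(0,1)^d$, and let $f_0(x)=\zeta\Phi(J(x-z)/\Delta)$ on the region $z+(0,\Delta]^d$, where $J\ge1$. If $N/J^d$ is large enough, then $V:=\|\theta_0\|^2\asymp\zeta^2NJ^{-d}$. If also $V\ge1$, then
\[
\E_0\Pi\bigl(\|\theta-\theta_0\|^2\le cV\,\big|\,\Y^{(k)}\bigr)\le C\exp\bigl\{CV-\Lambda/2-c(VJ^{d\nu})^{1/(\nu+1)}\bigr\}.
\]
\end{lemma}

\begin{proof}
Consider the design points in the subcube $z+(0,\Delta/J]^d$. As $N/J^d\to\infty$, the normalized Gram matrix of $\Phi$ and the monomials of degree at most $\ell$, evaluated at the rescaled points, tends to a nonsingular limit. This gives the order of $V$. It also gives a unit vector $v$, supported on these points and orthogonal to the polynomials, with $v^T\theta_0\ge2c_0\sqrt V$ for a constant $c_0\in(0,1)$. By \eqref{eq:taylor},
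\[
v^TK_tv\le CNJ^{-d}(\tau\Delta/J)^{2\alpha}=Ct^{2\alpha}J^{-d\nu}=:s_t .
\]
On $\mathcal A=\{\|\theta-\theta_0\|\le c_0\sqrt V\}$ we have $v^T\theta\ge c_0\sqrt V$. Put $X=VJ^{d\nu}\ge1$. Lemma~\ref{lem:gauss}, with $W=vv^T/(2s_t)$ and $\rho=\sqrt V$, and Lemma~\ref{lem:det}(ii) give
\[
\Pi(\mathcal A)\lesssim\omega V^{r/2}\int_0^\infty(1+t)^{dr/2}(1+t^{-\alpha r})e^{-cXt^{-2\alpha}-D_2t^\gamma}dt\lesssim\omega V^{r/2}e^{-c'X^{1/(\nu+1)}}.
\]
Here half of the exponent makes the integral bounded, and for the other half we used $Xt^{-2\alpha}+t^\gamma\ge X^{1/(\nu+1)}$.

Suppose for a moment that the data are generated from the zero function. By the symmetry of the prior and Lemma~\ref{lem:det}(iii), the integrated likelihood ratio relative to zero is always at least
\[
\int e^{-\|\theta\|^2/(2\sigma^2)}d\Pi=\int\det(I+\sigma^{-2}K_t)^{-1/2}g(t)\,dt\gtrsim\bar\omega .
\]
The posterior probability of $\mathcal A$, and hence also its square, then has mean at most $C\Pi(\mathcal A)/\bar\omega$. The likelihood ratio of $f_0$ to zero has second moment $e^{V/\sigma^2}$, so the lemma follows from the Cauchy--Schwarz inequality.
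\end{proof}

\end{document}
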